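\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ravg}{R_{\mathrm{avg}}}
\newcommand{\Reach}{R_{\mathrm{each}}}
\newcommand{\Rmax}{R_{\max}}
\DeclareMathOperator{\tr}{tr}

\title{On the minimax risk of adaptively chosen Gaussian means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One Gaussian observation answers any fixed list of linear queries about its mean with mean squared error $\sigma^2$ per query. This guarantee fails when each query may depend on the earlier answers. Adding noise limits the error on $k$ queries to order $\sigma^2\sqrt{k}$, which is optimal among noise-adding mechanisms. Is it optimal among all mechanisms, and if not, what is the right rate? We show that when the covariance is known, the minimax squared error averaged over the queries is $(1+o(1))\sigma^2\log\min(k,d)$ in dimension $d$. The worst query is also answered exponentially more accurately than before: for $d\ge k$, its minimax squared error lies between constant multiples of $\sigma^2\log^2k$ and $\sigma^2\log^3k$. When the covariance is hidden from the mechanism, we show that $\sigma^2\sqrt{k}$ cannot be improved. Our mechanisms are explicit and place no restriction on the mean or on the analyst. Their analysis uses martingales to control weighted risks, and the variational formula for relative entropy to control selection bias.
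\end{abstract}

\section{Introduction}

An analyst who explores a dataset rarely fixes every question in advance. Each estimate suggests the next quantity to examine (\emph{adaptive choosing}), and this selection biases the later estimates. In the simplest model of the problem, a \emph{mechanism} holds one observation $X\sim N(\mu,\sigma^2I_d)$. An \emph{analyst} submits unit vectors $v_1,\dots,v_k$, and receives an estimate of $\ip{v_t}{\mu}$ before choosing $v_{t+1}$. After a change of coordinates, the model covers contrasts between group means and coefficients of submodels in a fixed-design Gaussian regression.

For nonadaptive queries, the plug-in answer $\ip{v_t}{X}$ has mean squared error $\sigma^2$, and the largest of the $k$ squared errors is $O(\sigma^2\log k)$. For adaptive queries, its squared error can be of order $\sigma^2\min(k,d)$. The question is how much of this loss a better mechanism can avoid. We first review what is known, roughly in chronological order.

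The classical remedy is simultaneous inference. Scheff\'e's intervals \cite{scheffe} are valid for all directions at once, at a squared width of order $\sigma^2d$. Post-selection intervals for regression \cite{berk} restrict the set of directions, but their squared width has the same order for the worst designs.

A second remedy is to randomize the answers. For bounded statistical queries, differential privacy gives error guarantees in which $k$ is replaced by $\sqrt{k}$ \cite{dwork,bassily}, and a polynomial dependence on $k$ is necessary \cite{hu,su}. The dependence on the accuracy is studied further in \cite{nissim,lt,gribelyuk}. In the Gaussian model, Russo and Zou \cite{rz} used mutual information to show that independent Gaussian noise gives errors of order $\sigma k^{1/4}$. Wang, Lei and Fienberg \cite{wlf} formulated the minimax problem for jointly Gaussian queries, and proved that squared error $\sigma^2\sqrt{k}$ is optimal for mechanisms that add noise to each statistic. These results leave open the minimax rate over all mechanisms. To our knowledge, all previous guarantees in the model above are polynomial in $\min(k,d)$.

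Other work changes the problem. It assumes that the analyst and the mechanism share a prior \cite{elder}, or that the population is dense in a known distribution \cite{huh}. In private release of adaptive linear queries \cite{hr,nt}, the mechanism sees the vector being queried. Here $\mu$ is unknown and unrestricted.

Also related is the work of Shin, Ramdas and Rinaldo \cite{srr} on sample means in multi-armed bandits. They weight the loss by a function of the random sample size and control it with martingales. They then pay for an adaptively chosen target through a variational representation of mutual information. Their purpose is to analyze a given estimator on given data. We design mechanisms that answer many queries from one observation, and use the same variational representation in our analysis of the worst query. Write $r:=\min(k,d)$. Our contributions are the following.

\begin{enumerate}
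\item If the covariance between the queries is hidden, every mechanism has risk of order at least $\sigma^2\sqrt{k}$ (Proposition~\ref{prop:hidden}). This removes the restriction to noise-adding mechanisms.
\item If the covariance is known, the minimax risk averaged over the queries is $\sigma^2(\log r+O(\log\log r))$ (Theorem~\ref{thm:avg}). This determines both the rate and the leading constant.
\item There is a mechanism whose largest squared error has expectation $O(\sigma^2\log k\,\log^2(2r))$ for $k\ge2$ (Theorem~\ref{thm:max}).
\item If $k$ is large and $d\ge\log^2k$, every mechanism has squared error of order at least $\sigma^2\log k\,\log r$ on some query (Theorem~\ref{thm:each}). For the worst query, a gap of one logarithm therefore remains.
\end{enumerate}

Section~\ref{sec:model} defines the protocol and the risks. Section~\ref{sec:hidden} treats a hidden covariance. Sections~\ref{sec:avg} and~\ref{sec:max} treat the average and the worst query under a known covariance. Section~\ref{sec:summary} collects the bounds and the techniques, and Section~\ref{sec:disc} lists open questions. All proofs are in the appendices.

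\section{The Gaussian query framework}\label{sec:model}

We write $|\cdot|$ for the Euclidean norm and $\preceq$ for the positive semidefinite order. Logarithms are natural unless a base is shown.

\subsection{The interaction protocol}

The numbers $k$, $d$ and $\sigma$ are known, and $\mu\in\R^d$ is not.
\begin{itemize}
\item The mechanism receives $X\sim N(\mu,\sigma^2I_d)$. The mechanism and the analyst have private randomness $W$ and $U$, respectively, and $X,W,U$ are independent.
\item In round $t=1,\dots,k$, the analyst chooses a unit vector $v_t$ as a measurable function of $U$ and the earlier answers.
\item The mechanism returns $a_t\in\R$, a measurable function of $(X,W,v_1,\dots,v_t)$. Its error is $\varepsilon_t:=a_t-\ip{v_t}{\mu}$.
\end{itemize}

An observation with any known nonsingular covariance reduces to this case by whitening. Each error is then measured in units of the standard deviation of the queried statistic.

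\subsection{Three notions of risk}

We consider the minimax risks
\[
\Ravg:=\inf\sup\ \frac1k\sum_{t=1}^k\E\varepsilon_t^2,\qquad
\Reach:=\inf\sup\ \max_{t\le k}\E\varepsilon_t^2,\qquad
\Rmax:=\inf\sup\ \E\max_{t\le k}\varepsilon_t^2 .
\]
The infima are over mechanisms, and the suprema are over means and analysts. Clearly $\Ravg\le\Reach\le\Rmax$. All three scale as $\sigma^2$, so \emph{we set $\sigma=1$ in the examples, constructions, lemmas and proofs}.

\begin{remark}
The supremum is over pairs of a mean and an analyst, so the analyst's rule may depend on $\mu$. In particular, a lower bound may draw $\mu$ from a prior and show it to the analyst.
\end{remark}

\section{Risk when the covariance is hidden}\label{sec:hidden}

The following standard example shows where the rate $\sqrt{k}$ comes from.

\begin{example}\label{eg:noise}
Let $d\ge k\ge2$ and $a_t=\ip{v_t}{X}+\omega g_t$, where the $g_t$ are independent standard normals. The analyst queries the first $k-1$ coordinate vectors, forms $\delta=\sum_{t<k}\varepsilon_tv_t$, and asks $v_k=\delta/|\delta|$. Here $\E\ip{\delta}{X-\mu}=k-1$ and $\E|\delta|^2=(k-1)(1+\omega^2)$. By the Cauchy--Schwarz inequality,
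\[
\E\varepsilon_k^2\ \ge\ \omega^2+\frac{k-1}{1+\omega^2}\ \ge\ 2\sqrt{k-1}-1 .
\]
\end{example}

This mechanism uses only the value of each statistic, and ignores how the statistics are correlated. To describe all such mechanisms, consider the \emph{hidden-covariance model}. A vector $Z\sim N(0,I_d)$ is drawn once. In round $t$, the analyst chooses a number $\nu_t$ and a unit vector $v_t$. The mechanism sees only $\phi_t=\nu_t+\sigma\ip{v_t}{Z}$, and its error is $\varepsilon_t=a_t-\nu_t$. Noise addition has risk $O(\sigma^2\sqrt{k})$ in this model \cite{rz,wlf}, and we show that nothing does better.

\begin{proposition}\label{prop:hidden}
In the hidden-covariance model with $d\ge k\ge2$, every mechanism satisfies
\[
\sup_{\text{analysts}}\ \frac1k\sum_{t=1}^k\E\varepsilon_t^2\ \ge\ \frac{\sigma^2\sqrt{k}}{3}.
\]
\end{proposition}

The proof, in Appendix~\ref{app:facts}, conceals the sign of the final direction, as in \cite{wlf}. That is impossible when the mechanism sees $v_t$. Indeed, in Example~\ref{eg:noise} with $\omega=1$, the vector $X-\sum_{t<k}g_tv_t$ is independent of the first $k-1$ answers. It would answer $v_k$ with mean squared error at most $2$. From now on we work in the model of Section~\ref{sec:model}.

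\section{Average risk under a known covariance}\label{sec:avg}

The main result of this section identifies the average risk.

\begin{theorem}\label{thm:avg}
There is a universal constant $C$ such that, whenever $r=\min(k,d)\ge3$,
\[
\log r-4\log\log r-C\ \le\ \frac{\Ravg}{\sigma^2}\ \le\ \log r+\log\log r+C .
\]
More precisely, for every $T>0$, the mechanism of Section~\ref{sec:ou} has average risk at most
\begin{equation}\label{eq:avgupper}
\sigma^2\Big(1+\frac rT\Big)\big(1+\log(1+T)\big).
\end{equation}
\end{theorem}

The theorem and the four lemmas below are proved in Appendix~\ref{app:avg}.

\subsection{From one observation to adaptive sampling}

A Gaussian observation can be split into independent parts \cite{tt,ry,leiner}. We need a matrix version of this fact in continuous time.

\begin{lemma}\label{lem:split}
Let $\beta>0$, $P\succ0$ and $S\sim N(P\mu,\beta P)$. Let $G(s)$, $0\le s\le b$, be a continuous nondecreasing path of symmetric matrices with $G(0)=0$ and $P':=P-G(b)\succeq0$. Without knowing $\mu$, one can generate from $S$ a continuous process $Y$ and a vector $S'$ with the following properties. The process $Y$ is Gaussian with independent increments, and $Y(s)\sim N(G(s)\mu,\beta G(s))$. The vector $S'\sim N(P'\mu,\beta P')$ is independent of $Y$.
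\end{lemma}

By applying the lemma repeatedly, the mechanism can treat $X$ as a bandit whose arms are the directions of $\R^d$. It can draw fresh measurements along adaptively chosen directions, provided that their total precision matrix stays below $I$. It remains to decide what to sample.

\subsection{A sampling rule and a weighted risk identity}\label{sec:ou}

A matrix $\Lambda$ records how much has been sampled in each direction. Given $\Lambda$ and the current query $v$, we sample at the matrix rate $Q$ that solves
\begin{equation}\label{eq:Q}
e^{\Lambda}Q+Qe^{\Lambda}-\int_0^1e^{x\Lambda}\,Q\,e^{(1-x)\Lambda}\,dx=vv^\top .
\end{equation}

\begin{lemma}\label{lem:Q}
For every symmetric $\Lambda$ and unit vector $v$, equation \eqref{eq:Q} has a unique solution $Q=Q(\Lambda,v)$. It is smooth in $(\Lambda,v)$, it is positive semidefinite, and $\tr(e^\Lambda Q)=1$. If an orthogonal projection $\Pi$ satisfies $\Pi\Lambda\Pi=\Lambda$ and $\Pi v=v$, then $\Pi Q\Pi=Q$.
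\end{lemma}

Fix $T>0$ and put $\beta:=1+\log(1+T)$. Round $t$ occupies the time interval $[s_{t-1},s_t)$, where $s_t:=tT/k$. On this interval we set $v(s):=v_t$. Define $\Lambda$ by
\[
\Lambda(0)=0,\qquad \Lambda'(s)=Q(s):=Q(\Lambda(s),v(s)).
\]
By Lemma~\ref{lem:Q}, $\Lambda$ is nondecreasing and $\tr(e^{\Lambda(s)}-I)=s$. So the solution exists on $[0,T]$, and
\begin{equation}\label{eq:budget}
0\preceq\Lambda(s)\preceq\log(1+s)\,I .
\end{equation}
The mechanism uses Lemma~\ref{lem:split} to generate an initial estimate $\hat\mu(0)\sim N(\mu,\beta I)$ and measurements
\begin{equation}\label{eq:ideal}
dY=Q(s)\mu\,ds+\sqrt\beta\,Q(s)^{1/2}dB,
\end{equation}
where $B$ is an independent Brownian motion. Their total precision is $(I+\Lambda)/\beta\preceq I$. It updates and answers by
\[
d\hat\mu=dY-Q(s)\hat\mu\,ds,\qquad a_t=\frac kT\int_{s_{t-1}}^{s_t}\ip{v_t}{\hat\mu(s)}\,ds .
\]
Equation \eqref{eq:Q} is chosen so that the following identity holds.

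\begin{lemma}\label{lem:mart}
Let $\delta(s):=\hat\mu(s)-\mu$. For every analyst, the following process is a martingale:
\[
\delta(s)^\top e^{\Lambda(s)}\delta(s)+\int_0^s\ip{v(x)}{\delta(x)}^2dx-\beta s .
\]
\end{lemma}

The first term is a loss weighted by the exponential of the sample size. Since it is nonnegative, squared error accumulates at an average rate of at most $\beta$, apart from an initial cost.

\subsection{A matching lower bound}

The hard analyst repeatedly concentrates the current estimation error into fewer dimensions. Fix integers $d\ge d_0>d_1>\dots>d_J\ge3$. Let $\A_0$ be the span of the first $d_0$ coordinates, and draw $\mu\sim N(0,\gamma I)$ in $\A_0$. A \emph{nested analyst} runs phases $j=0,\dots,J-1$ as follows.
\begin{itemize}
\item It asks some queries and then forms an estimate $\hat\mu_j\in\A_j$. For this it uses only $\A_0,\dots,\A_j$, the answers received, and auxiliary independent randomness.
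\item Using fresh randomness, it draws $\A_{j+1}$ uniformly among the $d_{j+1}$-dimensional affine subspaces of $\A_j$ that contain both $\hat\mu_j$ and $\mu$.
\end{itemize}

\begin{lemma}\label{lem:nested}
For every mechanism and every nested analyst,
\[
\sum_{j=0}^{J-1}(d_j-d_{j+1})\,\E\frac1{|\hat\mu_j-\mu|^{2}}\ \le\ \Big(1+\frac1\gamma\Big)\frac{d_J}{d_J-2}.
\]
\end{lemma}

If each coordinate can be estimated with squared error $R$, then $|\hat\mu_j-\mu|^2$ is about $Rd_j$. For slowly decreasing dimensions, the left side is then about $R^{-1}\log(d_0/d_J)$, while the right side is close to $1$. This accounts for the constant in Theorem~\ref{thm:avg}.

\section{Risk bounds for the worst query}\label{sec:max}

The previous mechanism may answer a few queries badly. To protect every query, the mechanism must check each answer against data that it has not released. These checks leak information as well, so the data used for checking need protection of their own.

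\subsection{A cascade of corrections}

Set
\[
m:=\lceil\log_2(r+8)\rceil,\qquad V:=m+1,\qquad L:=\lceil\log_2(k+8)\rceil+1,
\]
so that $5\le V\le L$, and set
\[
h:=\sqrt L/V,\qquad \Delta:=2\sqrt L,\qquad \kappa:=1+2h\Delta .
\]
Split $X$ into independent copies $X_0,\dots,X_m\sim N(\mu,VI)$. For this, apply Lemma~\ref{lem:split} with $\beta=V$, $S=VX$, $P=VI$ and $G(s)=sI$, and take the unit increments of $Y$. The mechanism keeps offsets $u_0,\dots,u_m\in\R^d$, initially zero. On receiving a query $v$, it repeats the following \emph{step} until it releases an answer.
\begin{itemize}
\item For $0\le j\le m$ and $\eta\in\{-1,1\}$, compute
\[
y_j:=\ip{v}{X_j+u_j},\qquad w_{j,\eta}:=\frac1k\exp\big(\eta h(y_j-y_0)-\kappa j\big).
\]
Let $\bar w:=1+\sum_{j\ge1,\eta}w_{j,\eta}$.
\item With probability $1/\bar w$, release the answer $y_0$.
\item With probability $w_{j,\eta}/\bar w$, where $j\ge1$, make the \emph{correction} $(j,\eta)$: add $2\eta\Delta v$ to $u_{j-1}$ and, if $j<m$, subtract $\eta\Delta v$ from $u_j$.
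\end{itemize}
The top offset $u_m$ always remains zero.

\begin{theorem}\label{thm:max}
Against every analyst, the cascade makes at most $r+8$ corrections in expectation, and
\[
\E\max_{t\le k}\varepsilon_t^2\ \le\ 64\,\sigma^2V^2L .
\]
In particular, $\Rmax=O(\sigma^2\log^3k)$ for $k\ge2$, uniformly in the dimension.
\end{theorem}

By Markov's inequality, the intervals $a_t\pm8\sigma V\sqrt{L/\alpha}$ cover all $k$ adaptively chosen targets with probability at least $1-\alpha$.

The proof, in Appendix~\ref{app:max}, rests on two lemmas. Stop the run after $n$ steps, or earlier if all queries have been answered. Let $N_j$ count the corrections $(j,\pm1)$. For $j\ge1$, let the \emph{record} $\mathcal D_j$ consist of $U$, the copies $(X_i)_{i\ne j}$, and the list of actions taken (releases and corrections). Let $I_j$ be the mutual information between $X_j$ and $\mathcal D_j$.

\begin{lemma}\label{lem:info}
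For every $n$ and $1\le j\le m$, we have $I_j\le\frac{L}{2V}\,\E N_j$.
\end{lemma}

Thus a copy leaks only in proportion to the corrections that it triggers. Conversely, a copy that has leaked little has a small bias, and few corrections suffice to repair it. Together these two effects give a geometric decay.

\begin{lemma}\label{lem:few}
For every $n$, we have $\sum_{j=1}^m2^j\,\E N_j\le V(r+8)/L$.
\end{lemma}

It follows that $I_m\le1/2$. The top copy therefore stays accurate on all queries.

\subsection{The worst query is harder than the average}

\begin{theorem}\label{thm:each}
There are universal constants $c>0$ and $k_0$ such that, if $k\ge k_0$ and $d\ge\log^2k$, then
\[
\Rmax\ \ge\ \Reach\ \ge\ c\,\sigma^2\log k\,\log r .
\]
\end{theorem}

For $d\ge k$, adaptivity thus costs a growing factor over the nonadaptive rate $\sigma^2\log k$. The proof, in Appendix~\ref{app:each}, shows that accuracy on each of many queries lets a nested analyst reduce $|\hat\mu_j-\mu|^2$ by a further factor of order $\log k$.

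\section{Overview of the bounds and proof techniques}\label{sec:summary}

Table~\ref{tab:summary} lists the bounds in high dimension.

\begin{table}[ht]
\centering
\caption{Minimax risks for $d\ge k\to\infty$ and $\sigma=1$.}\label{tab:summary}
\begin{tabular}{llll}
\toprule
Covariance & Risk & Lower bound & Upper bound\\
\midrule
Hidden & average, each & $\sqrt k/3$ (Prop.~\ref{prop:hidden}) & $O(\sqrt k)$ \cite{rz,wlf}\\
Known & average & $(1-o(1))\log k$ (Thm.~\ref{thm:avg}) & $(1+o(1))\log k$ (Thm.~\ref{thm:avg})\\
Known & each, maximum & $\Omega(\log^2k)$ (Thm.~\ref{thm:each}) & $O(\log^3k)$ (Thm.~\ref{thm:max})\\
\bottomrule
\end{tabular}
\end{table}

Both upper bounds resemble those of \cite{srr} in using a weighted loss whose drift is controlled under every adaptive rule. In Theorem~\ref{thm:avg}, all measurements are fresh, and the martingale suffices. In Theorem~\ref{thm:max}, the data are reused, and the resulting bias is bounded through the Donsker--Varadhan formula \cite{dv}. We use it in the following form. If $\xi'$ has the law of $\xi$ and is independent of $\mathcal D$, and if $f(\xi,\mathcal D)$ is integrable, then
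\begin{equation}\label{eq:dv}
\E f(\xi,\mathcal D)\le I(\xi;\mathcal D)+\log\E e^{f(\xi',\mathcal D)} .
\end{equation}
In \cite{rz,srr}, the mutual information appears in the final bound on the selection bias. Here it is bounded by the number of corrections, and is absorbed by the negative drift of the weighted loss. That step uses Gross's inequality \cite{gross}: if $\xi\sim N(\mu,VI)$ and $p>0$ is smooth and bounded, then
\begin{equation}\label{eq:lsi}
\E\Big[p(\xi)\log\frac{p(\xi)}{\E p(\xi)}\Big]\le\frac V2\,\E\big[p(\xi)\,|\nabla\log p(\xi)|^2\big].
\end{equation}

Several other ingredients have precedents. Observing a vector at a controlled matrix rate is the setting of stochastic localization \cite{eldan}. Positive definite functions are a standard tool for equations such as \eqref{eq:Q}; see \cite{bp}. Correcting an estimate only when a randomized check fails comes from private multiplicative weights \cite{hr} and the reusable holdout \cite{holdout}, and our random choice of action is an exponential mechanism \cite{mt}. The closest relative of the cascade is the recursive scheme of estimators, correctors and learners used for linear sketches; see \cite{gribelyuk}. Lemma~\ref{lem:nested} combines the simplest Blaschke--Petkantschin formula \cite{sw} with an integration by parts in the manner of Stein \cite{stein}.

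\section{Discussion and future work}\label{sec:disc}

The rate $\sqrt k$ of \cite{rz,wlf} is the minimax rate when the mechanism does not know how the queries are correlated. When it does, the cost of adaptivity is logarithmic on average and polylogarithmic for the worst query.

The first remaining question is the exact order of $\Reach$ and $\Rmax$. Our bounds differ by a factor of $\log r$. The cascade loses this factor because small disagreements between adjacent copies add up over the levels, and we do not know whether this can be avoided.

A second question concerns the model. Exact splitting uses Gaussian noise, and both mechanisms use the exact covariance. It would be useful to know what can be achieved from independent samples with only a known bound on their covariance, as in the finite-moment setting of \cite{srr}.

\appendix

\section{Proof of Theorem~\ref{thm:avg} and its lemmas}\label{app:avg}

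Both upper bounds use the following fact, which is proved in Appendix~\ref{app:facts}.

\begin{fact}\label{fact:span}
Let $Z\sim N(0,I_d)$ be independent of a $\sigma$-field $\mathcal G_0$. Suppose that each $v_t$ is measurable with respect to $\mathcal G_{t-1}:=\sigma(\mathcal G_0,\ip{v_1}{Z},\dots,\ip{v_{t-1}}{Z})$. Let $\Pi_t$ be the orthogonal projection onto the span of $v_1,\dots,v_t$. Then $\E|\Pi_kZ|^2\le r$.
\end{fact}

\subsection{Proof of Lemma~\ref{lem:split}}

Draw a continuous centered Gaussian process $M$ with independent increments and covariance $\beta G(s)$. Draw also $M'\sim N(0,\beta P')$, with $M,M',S$ independent. Put $H:=M(b)+M'\sim N(0,\beta P)$, and define
\[
Y(s):=M(s)+G(s)P^{-1}(S-H),\qquad S':=M'+P'P^{-1}(S-H).
\]
The residuals $M(s)-G(s)P^{-1}H$ and $M'-P'P^{-1}H$ are uncorrelated with $H$, and hence jointly independent of it. They are also independent of $S-P\mu$, which has the same law as $H$. The pair $(Y-G\mu,\ S'-P'\mu)$ is obtained from $(M,M')$ by keeping the residuals and replacing $H$ by $S-P\mu$. It therefore has the law of $(M,M')$. \qed

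\subsection{Proof of Lemma~\ref{lem:Q}}

Work in an orthonormal eigenbasis of $\Lambda$, with eigenvalues $\lambda_i$. The left side of \eqref{eq:Q} multiplies the entry $Q_{ij}$ by
\[
e^{(\lambda_i+\lambda_j)/2}\,g\Big(\frac{\lambda_i-\lambda_j}2\Big),\qquad\text{where } g(y):=2\cosh y-\frac{\sinh y}{y}\ge1
\]
and $g(0)=1$. So the left side is an invertible linear function of $Q$, and it depends smoothly on $\Lambda$. This gives existence, uniqueness and smoothness. It also gives
\[
Q_{ij}=\frac{v_ie^{-\lambda_i/2}\;v_je^{-\lambda_j/2}}{g((\lambda_i-\lambda_j)/2)},
\]
where $v_i$ here denotes a coordinate of $v$. To prove $Q\succeq0$, it suffices to show that $1/g$ is a positive definite function. We have
\[
\frac1{g(y)}=\frac1{2\cosh y}\sum_{n\ge0}\Big(\frac{\tanh y}{2y}\Big)^n,
\qquad
\frac{\tanh y}{y}=\sum_{l\ge0}\frac{2}{y^2+\pi^2(l+1/2)^2}.
\]
The function $1/\cosh y$ is the characteristic function of the hyperbolic secant law. Each term of the last series is a positive multiple of the characteristic function of a Laplace law. Products, sums and pointwise limits preserve positive definiteness, so $1/g$ is positive definite.

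Taking traces in \eqref{eq:Q} gives $\tr(e^\Lambda Q)=1$. Finally, a projection $\Pi$ as in the statement commutes with $\Lambda$. So $\Pi Q\Pi$ also solves \eqref{eq:Q}, and equals $Q$ by uniqueness. \qed

\subsection{Proof of Lemma~\ref{lem:mart}}

We first check that the measurements can be generated from $X$. Apply Lemma~\ref{lem:split} with $S=\beta X$, $P=\beta I$ and $G(s)=sI$ on $[0,1]$. This gives $\hat\mu(0)\sim N(\mu,\beta I)$ and an independent remainder with matrix $\log(1+T)I$.

Suppose that, given $U$ and all measurements made before round $t$, the remainder has law $N(P\mu,\beta P)$ with $P=\log(1+T)I-\Lambda(s_{t-1})$. This information determines $v_t$, and hence the path $\Lambda(s)-\Lambda(s_{t-1})$ on $[s_{t-1},s_t]$. By \eqref{eq:budget}, $P\succ0$ and the path stays below $P$. Lemma~\ref{lem:split} then produces increments of $Y$ with the conditional law prescribed by \eqref{eq:ideal}, and a new remainder of the same form. By induction, we may analyze the mechanism in the model \eqref{eq:ideal}, with $U$, $\hat\mu(0)$ and $B$ independent.

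In this model, $d\delta=-Q\delta\,ds+\sqrt\beta\,Q^{1/2}dB$. Let $F:=e^\Lambda$. Its derivative $F'$ is the integral in \eqref{eq:Q}, so $F'-FQ-QF=-vv^\top$. It\^o's formula gives
\[
d(\delta^\top F\delta)=\big(-\ip{v}{\delta}^2+\beta\tr(FQ)\big)ds+2\sqrt\beta\,\delta^\top FQ^{1/2}dB,
\]
and $\tr(FQ)=1$. Moreover, $I\preceq F\preceq(1+T)I$ and $\tr Q\le1$. The coefficients are thus bounded, so $\sup_{s\le T}\E|\delta(s)|^2<\infty$, and the stochastic integral is a martingale. \qed

\subsection{Proof of Lemma~\ref{lem:nested}}

Put $q_j:=d_j-d_{j+1}$. Let $\mathcal H_j$ be generated by $X$, $W$, the analyst's auxiliary randomness, and $\A_0,\dots,\A_j$. The estimates $\hat\mu_0,\dots,\hat\mu_j$ are $\mathcal H_j$-measurable. We claim that, given $\mathcal H_j$, the mean $\mu$ has a Lebesgue density on $\A_j$ proportional to
\[
f_j(x):=\exp\Big(-\frac{|x|^2}{2\gamma}-\frac{|X-x|^2}2\Big)\prod_{i<j}|x-\hat\mu_i|^{q_i}.
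\]
For $j=0$ this is Bayes' formula. Assume the claim for $j$, and write $\mu=\hat\mu_j+\rho\omega$ in polar coordinates on $\A_j$. Write $\A_{j+1}=\hat\mu_j+E$, where $E$ is a linear subspace. Given $\mathcal H_j$, the law of $(\rho,\omega,E)$ is proportional to
\[
f_j(\hat\mu_j+\rho\omega)\,\rho^{d_j-1}\,d\rho\ \pi(d\omega,dE).
\]
Under $\pi$, the unit vector $\omega$ is uniform, and $E$ is uniform among the $d_{j+1}$-dimensional subspaces that contain it. The orthogonal group acts transitively on such pairs, and $\pi$ is the unique invariant probability measure. So $\pi$ can also be sampled by choosing $E$ uniformly, and then $\omega$ uniformly on the unit sphere of $E$. Lebesgue measure on $E$ has radial factor $\rho^{d_{j+1}-1}$. Conditioning on $E$ therefore gives a density proportional to $f_j\,\rho^{q_j}=f_{j+1}$, which proves the claim.

Now condition on $\mathcal H_J$. Put $n:=d_J$ and $\ell:=\log f_J$. Let $\nabla$ and $\nabla^2$ denote the gradient and the Laplacian on $\A_J$. Away from the finitely many points $\hat\mu_i$,
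\[
\operatorname{div}(f_J\nabla\ell)=f_J\,(\nabla^2\ell+|\nabla\ell|^2).
\]
At distance $\rho$ from such a point, $f_J\nabla\ell=O(\rho^{-1})$, and both terms on the right are $O(\rho^{-2})$. At infinity, all terms decay at a Gaussian rate. Since $n\ge3$, the terms are integrable and the flux through small spheres tends to zero. The divergence theorem gives
\begin{equation}\label{eq:fisher}
\int f_J\,\nabla^2\ell=-\int f_J\,|\nabla\ell|^2\le0 .
\end{equation}
Let $\Pi$ project onto the direction space of $\A_J$. For any $y\in\R^d$,
\[
\nabla^2\log|x-y|=\frac n{|x-y|^2}-\frac{2|\Pi(x-y)|^2}{|x-y|^4}\ge\frac{n-2}{|x-y|^2}.
\]
Hence $\nabla^2\ell\ge-n(1+1/\gamma)+(n-2)\sum_{i<J}q_i|x-\hat\mu_i|^{-2}$. Substitute this into \eqref{eq:fisher}, divide by $\int f_J$, and take expectations. \qed

\subsection{Proof of Theorem~\ref{thm:avg}}

\emph{Upper bound.} By the last part of Lemma~\ref{lem:Q} and uniqueness for the differential equation, $Q(s)=\Pi_tQ(s)\Pi_t$ for $s<s_t$. This has two consequences. First, $(I-\Pi_k)\delta(T)=(I-\Pi_k)\delta(0)$. Second, the first $t$ answers depend on $\delta(0)$ only through $\Pi_t\delta(0)$. Fact~\ref{fact:span} with $\mathcal G_0=\sigma(U,B)$ therefore gives $\E|\Pi_k\delta(0)|^2\le\beta r$. By Lemma~\ref{lem:mart} and $e^{\Lambda(T)}\succeq I$,
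\[
\E\int_0^T\ip{v(s)}{\delta(s)}^2ds\le\beta T+\E\big[|\delta(0)|^2-|\delta(T)|^2\big]\le\beta T+\E|\Pi_k\delta(0)|^2\le\beta(T+r).
\]
Jensen's inequality gives $k^{-1}\sum_t\varepsilon_t^2\le T^{-1}\int_0^T\ip{v(s)}{\delta(s)}^2ds$, which proves \eqref{eq:avgupper}. The choice $T=r\log r$ gives the stated upper bound.

\medskip\noindent\emph{Lower bound.} By enlarging $C$, we may assume that $r$ is large. Put
\[
n:=\lceil\log r\rceil\ge5,\qquad J:=\Big\lfloor n\log\frac r{2n^4}\Big\rfloor\in[1,n^2].
\]
Define $d_J:=n$ and $d_j:=\lceil(1+1/n)d_{j+1}\rceil$. Then $d_j-d_{j+1}\ge d_j/(n+1)$. Also $d_j+n\le(1+1/n)(d_{j+1}+n)$, so
\[
d_0\le2ne^{J/n}\le\frac r{n^3}\le\min\Big(d,\frac k{nJ}\Big).
\]

In phase $j$, the analyst takes an orthonormal basis of the direction space of $\A_j$, and asks each basis vector $l_j:=\lfloor k/(Jd_j)\rfloor$ times. It lets $\hat\mu_j$ be the point of $\A_j$ whose inner products with the basis vectors are the averaged answers. At most $k$ rounds are used, and any remaining queries are arbitrary.

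Fix a mechanism with worst-case average risk $R<\infty$. Let $B_j$ be the expected sum of $\varepsilon_t^2$ over phase $j$, so that $\sum_jB_j\le kR$. By convexity, $\E|\hat\mu_j-\mu|^2\le B_j/l_j$. Also $d_jl_j\ge k/J-d_0\ge(1-1/n)k/J$. The inequalities of Jensen and Cauchy--Schwarz now give
\[
\sum_j(d_j-d_{j+1})\,\E\frac1{|\hat\mu_j-\mu|^2}
\ge\frac{(1-1/n)k}{(n+1)J}\sum_j\frac1{B_j}
\ge\frac{n-1}{n(n+1)}\cdot\frac JR .
\]
Apply Lemma~\ref{lem:nested} and let $\gamma\to\infty$. We obtain
\[
R\ge\frac Jn\cdot\frac{(n-1)(n-2)}{n(n+1)}\ge\frac Jn\Big(1-\frac4n\Big)\ge\frac Jn-4\ge\log r-4\log\log r-C. \tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:max} and its lemmas}\label{app:max}

Write $\xi_j:=X_j-\mu$. Conditioning on the past means conditioning on $U$, all the copies, and the earlier actions. For $j\ge1$, the record $\mathcal D_j$ contains $U$ and $X_0$. By induction over the steps, it determines all queries, answers and offsets of the stopped run. The offsets are bounded by $2n\Delta$, which ensures integrability below.

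\subsection{Proof of Lemma~\ref{lem:info}}

Condition on $U$ and $(X_i)_{i\ne j}$, which are independent of $X_j$. There are finitely many possible lists $\mathbf a$ of actions. Let $p_{\mathbf a}(x)$ be the probability of $\mathbf a$ when $X_j=x$; it is positive and smooth. Apply \eqref{eq:lsi} to each $p_{\mathbf a}$, sum over $\mathbf a$, and remove the conditioning. This gives
\[
I_j\le\frac V2\,\E\,|\nabla\log p_{\mathbf A}(X_j)|^2,
\]
where $\mathbf A$ is the realized list.

At a given step, let $\chi:=\eta$ if the action is the correction $(j,\eta)$, and $\chi:=0$ otherwise. For a fixed list of earlier actions, only the weights $w_{j,\pm1}$ depend on $X_j$. So the step contributes to the gradient the term
\[
h\Big(\chi-\frac{w_{j,1}-w_{j,-1}}{\bar w}\Big)v=h\big(\chi-\E[\chi\mid\text{past}]\big)v .
\]
These terms are martingale differences, and the sum of $\chi^2$ over the steps is $N_j$. Hence $\E|\nabla\log p_{\mathbf A}(X_j)|^2\le h^2\,\E N_j$. Since $Vh^2=L/V$, the lemma follows. \qed

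\subsection{Proof of Lemma~\ref{lem:few}}

Consider the weighted loss
\[
\Phi:=\sum_{j=0}^{m-1}2^j\,|X_j+u_j-X_m|^2 .
\]
Let $\Phi_0$ and $\Phi_n$ be its initial and final values, and put $K:=\sum_{j=1}^m2^j\,\E N_j$. We bound $\E[\Phi_n-\Phi_0]$ from both sides.

\emph{The drift.} Expanding the squares shows that the correction $(j,\eta)$ changes $\Phi$ by
\[
2^j\big(3\Delta^2-2\Delta\,\eta(y_j-y_{j-1})\big)
\]
if $j<m$. For $j=m$, the same formula holds with $2\Delta^2$ in place of $3\Delta^2$. By the definition of the weights and the inequality $\log x\ge1-1/x$,
\[
h\,\eta(y_j-y_{j-1})=\kappa+\log\frac{w_{j,\eta}}{w_{j-1,\eta}}\ge\kappa+1-\frac{w_{j-1,\eta}}{w_{j,\eta}} .
\]
Multiply by $2^jw_{j,\eta}/h$ and sum over $j$. Using $w_{0,\eta}=1/k$ and $\kappa-1=2h\Delta$, we get
\[
\sum_{j=1}^m2^jw_{j,\eta}\,\eta(y_j-y_{j-1})\ge2\Delta\sum_{j=1}^m2^jw_{j,\eta}-\frac2{hk}.
\]
Given the past, the expected change of $\Phi$ in one step is therefore at most
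\[
-\Delta^2\sum_{j\ge1,\eta}2^j\frac{w_{j,\eta}}{\bar w}+\frac{8\Delta}{hk}\cdot\frac1{\bar w}.
\]
Here $1/\bar w$ is the probability of a release, and there are at most $k$ releases. Summing over the steps gives
\begin{equation}\label{eq:drift}
\E[\Phi_n-\Phi_0]\le-\Delta^2K+8\Delta/h=-4LK+16V .
\end{equation}

\emph{The selection bias.} Let $j\ge1$, and let $u$ be a bounded function of $\mathcal D_j$. Apply \eqref{eq:dv} with $f=\ip{\lambda}{\xi_j}-V|\lambda|^2/2$ and $\lambda=\mp u/(2V)$. The exponential moment equals $1$, so
\begin{equation}\label{eq:bias}
\E\Big[\tfrac12|u|^2\pm2\ip{u}{\xi_j}\Big]\ge-4VI_j .
\end{equation}
For $j=0$, let $\Pi$ project onto the span of the queries asked in the stopped run. The run depends on $\xi_0$ only through its inner products with these queries. So Fact~\ref{fact:span} applies, with $\mathcal G_0$ generated by $U$, the other copies and the randomness used to draw actions, and with unasked queries set to zero. Since $\Pi u_0=u_0$,
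\begin{equation}\label{eq:bias0}
\E\Big[\tfrac12|u_0|^2+2\ip{u_0}{\xi_0}\Big]\ge-2\,\E|\Pi\xi_0|^2\ge-2Vr .
\end{equation}
In terms of the final offsets,
\[
\Phi_n-\Phi_0=\sum_{j=0}^{m-1}2^j\Big[\Big(\tfrac12|u_j|^2+2\ip{u_j}{\xi_j}\Big)+\Big(\tfrac12|u_j|^2-2\ip{u_j}{\xi_m}\Big)\Big].
\]
Use \eqref{eq:bias}, \eqref{eq:bias0}, the bound $\sum_{j<m}2^j\le2^m$, and then Lemma~\ref{lem:info}. This gives
\[
\E[\Phi_n-\Phi_0]\ge-2Vr-4V\sum_{j=1}^m2^jI_j\ge-2Vr-2LK .
\]
Comparing with \eqref{eq:drift}, we find $2LK\le2Vr+16V$. \qed

\subsection{Proof of Theorem~\ref{thm:max}}

Let $n\to\infty$ in Lemma~\ref{lem:few}. Since $V\le L$, the expected total number of corrections is at most $r+8$. In particular, all queries are answered almost surely. Since $2^m\ge r+8$, the full run satisfies $\E N_m\le V/L\le1$. By Lemma~\ref{lem:info}, every stopped run satisfies $I_m\le1/2$.

Let $D_t$ be the value of $y_0-y_m$ when the answer $a_t$ is released. Since $u_m=0$,
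\[
\varepsilon_t=D_t+\ip{v_t}{\xi_m}.
\]

For the first term, note that at every step
\[
\E\big[\mathbf 1\{\text{release}\}(w_{m,1}+w_{m,-1})\mid\text{past}\big]=\P\big(\text{the action is }(m,\pm1)\mid\text{past}\big).
\]
Summing over the steps gives $\E\sum_tk^{-1}e^{h|D_t|-\kappa m}\le\E N_m\le1$. We have $\log k\le L-1$ and $\kappa m=m+4Lm/V\le5L$. Markov's inequality therefore gives $\P(h\max_t|D_t|>6L+x)\le e^{-x}$ for $x\ge0$. Hence
\[
\big(\E\max_tD_t^2\big)^{1/2}\le\frac{6L+\sqrt2}{h}\le7V\sqrt L .
\]

For the second term, apply \eqref{eq:dv} to a stopped run with $f=\max_t\ip{v_t}{\xi_m}^2/(4V)$, where the maximum is over the queries asked. A standard normal $g$ has $\E e^{g^2/4}=\sqrt2$, so the exponential moment is at most $\sqrt2\,k$. Letting $n\to\infty$, monotone convergence gives
\[
\E\max_t\ip{v_t}{\xi_m}^2\le4V\Big(\tfrac12+\log(\sqrt2\,k)\Big)\le4VL\le V^2L .
\]
The triangle inequality now yields $(\E\max_t\varepsilon_t^2)^{1/2}\le8V\sqrt L$. \qed

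\section{Proof of Theorem~\ref{thm:each}}\label{app:each}

Fix a mechanism and a number $R>0$ such that $\E\varepsilon_t^2\le R$ for all means, analysts and rounds. Let $b:=\lfloor\frac18\log k\rfloor$, and take $k_0$ large enough that $b\ge4$. Let $J$ be the largest integer with $b2^J\le\min(d,k^{1/4})$, and put $d_j:=b2^{J-j}$. Since $b\le\sqrt d/8$, and $b\le k^{1/8}/2$ for large $k$, we have
\[
\tfrac18\log_2r\le J\le\log_2k .
\]

\emph{The analyst.} We use a nested analyst with $\gamma=1$. In phase $j$, split the direction space of $\A_j$ into $d_j/b$ orthogonal blocks of dimension $b$. Take a $1/2$-net of size at most $5^b$ in the unit sphere of each block, and let $\V$ be the union of these nets. Then $|\V|\le d_05^b\le\sqrt k$. Any $x$ in the direction space has norm at least $\sqrt{b/d_j}\,|x|$ in some block, so
\begin{equation}\label{eq:net}
\max_{v\in\V}|\ip vx|\ge\tfrac12\sqrt{b/d_j}\;|x| .
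\end{equation}
The analyst asks $N:=\lfloor k/J\rfloor$ independent uniform elements of $\V$. Let $\tilde a(v)$ be a median of the answers to $v$, or zero if $v$ was not asked. Let $\hat\mu_j$ minimize $\max_{v\in\V}|\ip vx-\tilde a(v)|$ over $x\in\A_j$.

Put $\tau:=\sqrt{24R}$. Call the phase \emph{good} if $|\tilde a(v)-\ip v\mu|\le\tau$ for all $v\in\V$. In a good phase, $|\ip{v}{\hat\mu_j-\mu}|\le2\tau$ for all $v\in\V$, and \eqref{eq:net} gives
\begin{equation}\label{eq:good}
|\hat\mu_j-\mu|^2\le16\tau^2d_j/b=384\,Rd_j/b .
\end{equation}

\emph{Each phase is good with probability at least $1/2$.} Let $t$ be a round of the phase. Let $\mathcal F_{t-1}$ be generated by $\mu$, the subspaces drawn so far, and the earlier queries and answers. For $v\in\V$, let $p_t(v)$ be the conditional probability, given $\mathcal F_{t-1}$, that the mechanism errs by more than $\tau$ if $v$ is asked next. Put $p_t:=\max_{v\in\V}p_t(v)$.

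Consider the analyst who follows our strategy before round $t$ and then asks a maximizer of $p_t(v)$. This analyst is admissible, so $\E p_t\le R/\tau^2=1/24$. By Markov's inequality, the event $\mathcal E:=\{\sum_tp_t\le N/6\}$ has probability at least $3/4$. Here and below, $t$ ranges over the phase.

Condition on the start of the phase and fix $v\in\V$. Let $H_t:=0$ if $v_t\ne v$. Otherwise, let $H_t:=1$ if $|\varepsilon_t|>\tau$, and $H_t:=-1$ if not. The median for $v$ is within $\tau$ of $\ip v\mu$ whenever $\sum_tH_t<0$. We have
\[
\E[2^{H_t}\mid\mathcal F_{t-1}]=1+\frac{3p_t(v)-1}{2|\V|}\le\exp\Big(\frac{3p_t-1}{2|\V|}\Big).
\]
So $\prod_t2^{H_t}\exp\big((1-3p_t)/(2|\V|)\big)$ has expectation at most $1$. On $\mathcal E\cap\{\sum_tH_t\ge0\}$, this product is at least $e^{N/(4|\V|)}$. By a union bound over $v$, the phase fails to be good with probability at most
\[
\tfrac14+\sqrt k\,e^{-N/(4\sqrt k)}\le\tfrac12,
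\]
provided that $k_0$ is large.

\emph{Conclusion.} We have $d_j-d_{j+1}=d_j/2$. By \eqref{eq:good}, each term on the left of Lemma~\ref{lem:nested} is at least $b/(1536R)$. The right side is at most $4$, because $\gamma=1$ and $d_J=b\ge4$. Hence $R\ge Jb/6144\ge c\log k\,\log r$. \qed

\section{Proofs of the remaining proposition and fact}\label{app:facts}

\subsection{Proof of Proposition~\ref{prop:hidden}}

Fix a mechanism with worst-case average risk $R<\infty$, and put $n:=\lfloor k/2\rfloor$. We use only the first $n$ coordinates of $Z$. In the first $n$ rounds, the analyst queries these coordinates, with means $\nu\sim N(0,\gamma I_n)$. Let $a$ be the vector of answers, let $\delta:=a-\nu$, and let $A:=\E|\delta|^2\le kR$.

The Gaussian vector $Z-\nu/\gamma$ is uncorrelated with the observed vector $\nu+Z$, so it is independent of $a$. Hence $\E\ip{\delta}{Z-\nu/\gamma}=-\E\ip{\nu}{Z-\nu/\gamma}=n$. It follows that
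\[
\E\ip\delta Z\ge n_\gamma:=n-\sqrt{kRn/\gamma}.
\]
Take $\gamma$ large enough that $n_\gamma>0$. Let $v:=\delta/|\delta|$, or any fixed unit vector of $\R^n$ if $\delta=0$, and let $\zeta:=\ip vZ$. The Cauchy--Schwarz inequality gives $\E\zeta^2\ge n_\gamma^2/A$.

In each later round, the analyst draws a fresh uniform sign $\eta_t$ and a fresh mean $\nu_t$, uniform on $[-M,M]$. It asks $v_t=\eta_tv$, so that $\phi_t=\nu_t+\eta_t\zeta$. Condition on $Z$, $W$ and the earlier rounds. The answer then has the form $\phi_t+g(\phi_t)$ for a fixed function $g$, and the error is $g(\phi_t)+\eta_t\zeta$. Under either sign, $\phi_t$ has density $1/(2M)$ on the set $\{|\phi|\le M-|\zeta|\}$. Since $\frac12(g+\zeta)^2+\frac12(g-\zeta)^2\ge\zeta^2$, we get
\[
\E\varepsilon_t^2\ge\E\big[\zeta^2(1-|\zeta|/M)_+\big].
\]
The law of $\zeta$ does not depend on $M$. Letting $M\to\infty$,
\[
kR\ge A+(k-n)\frac{n_\gamma^2}A\ge2n_\gamma\sqrt{k-n}.
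\]
Now let $\gamma\to\infty$, and use $n\ge k/3$ and $k-n\ge k/2$. \qed

\subsection{Proof of Fact~\ref{fact:span}}

We show by induction that, given $\mathcal G_t$, the vector $(I-\Pi_t)Z$ has law $N(0,I-\Pi_t)$. This holds for $t=0$, with $\Pi_0=0$. Suppose that it holds for $t-1$. The projection $\Pi_t$ is $\mathcal G_{t-1}$-measurable. So, given $\mathcal G_{t-1}$, the vectors $(\Pi_t-\Pi_{t-1})Z$ and $(I-\Pi_t)Z$ are independent standard Gaussians on their subspaces. The field $\mathcal G_t$ is generated by $\mathcal G_{t-1}$ and the first of these vectors, which completes the induction. Consequently,
\[
\E|\Pi_kZ|^2=\sum_{t=1}^k\E\tr(\Pi_t-\Pi_{t-1})=\E\tr\Pi_k\le r. \tag*{\qed}
\]

\end{document}
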